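\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,stmaryrd}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bgg}{\mathtt b}
\newcommand{\Wb}{\mathbb W_{\!\mathtt b}}
\newcommand{\cR}{\mathcal R}
\newcommand{\un}{\mathbf 1}
\newcommand{\epp}{\varepsilon}
\newcommand{\dgr}{d_{\mathtt{gr}}}
\newcommand{\mocc}{\mathbf m_{\mathtt{occ}}}
\newcommand{\mcount}{\mathbf m_{\mathtt{count}}}
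\newcommand{\geo}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\title{\textsc{A short proof of the scaling limit of\\ tree-valued branching random walks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T.~Duquesne, R.~Khanfir, S.~Lin and N.~Torri studied a branching random walk (BRW) on the
$\bgg$-ary tree, with null-recurrent motion, whose genealogy is a critical Galton--Watson tree
conditioned on its size. They showed that the number of visited sites grows linearly, and that the
rescaled range, carrying its occupation measure or its counting measure, converges to a reflected
Brownian cactus. We give a short proof of both results. We write the letters of the positions as
sums of independent variables modulo $\bgg$, and we code the genealogy by a two-sided random walk.
The law of large numbers then comes from Birkhoff's theorem, the positivity of the limit from a first
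moment bound, and the control of distances from a union bound. As in the original proof, the
invariance principle for real-valued discrete snakes is taken from the literature.

\medskip
\noindent\textbf{Keywords} \ Branching random walks $\cdot$ Range $\cdot$ Galton--Watson tree
$\cdot$ Lamplighter walk $\cdot$ Brownian cactus

\medskip
\noindent\textbf{Mathematics Subject Classification} \ 60J80 $\cdot$ 60G50 $\cdot$ 60F17
\end{abstract}

\section{Introduction}

By a theorem of H.~Kesten, F.~Spitzer and W.~Whitman \cite[Section 4]{Spi}, a random walk on
$\bbZ^d$ discovers new sites at a rate equal to its probability of never returning to its starting
point. J-F.~Le Gall and S.~Lin \cite{LGLi} found the analogous law for branching random walks (BRWs)
indexed by large critical Galton--Watson trees. When the motion takes place on a tree, the range is
itself a tree, and one may also ask for its shape. For a single biased walk, this question was
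answered by T.~Duquesne \cite{Du05} and by E.~A\"id\'ekon and L.~de Raph\'elis \cite{AiRa}.

For a critical BRW on the $\bgg$-ary tree, both the size and the shape of the range were determined
by T.~Duquesne, R.~Khanfir, S.~Lin and N.~Torri \cite{DKLT}. The limiting shape is a reflected form
of the Brownian cactus of N.~Curien, J-F.~Le Gall and G.~Miermont \cite{CLGM}. The convergence of the
range with its occupation measure has since been extended to random environments by T.~Duquesne and
R.~Khanfir \cite{DuKh}, and to more general genealogies by T.~Duquesne and F.~Rebei \cite{DuRe}. Both
works draw on the arguments of \cite{DKLT}. For the law of large numbers and for the counting
measure, we know of no proof other than the original one. The purpose of this paper is to prove the
two main theorems of \cite{DKLT} in a few pages, without using any result of that article.

Let us state these theorems. Fix an integer $\bgg\ge2$, and let $\Wb$ be the tree of finite words over
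an alphabet of $\bgg$ letters, which we take to be $\bbZ/\bgg\bbZ$. Its root is the empty word
$\varnothing$. If $|x|$ is the length of $x$ and $x\wedge y$ the longest common prefix of $x$ and
$y$, the graph distance is $\dgr(x,y)=|x|+|y|-2|x\wedge y|$. A \emph{jump} from a nonempty word
erases its last letter with probability $1/2$, and otherwise appends a uniform letter. A jump from
$\varnothing$ always appends a uniform letter.

Fix $\gamma\in(1,2]$ and an offspring distribution $\mu$ on $\bbN=\{0,1,\ldots\}$ such that
\[
(\mathbf H)\qquad\left\{
\begin{array}{l}
\mu \text{ has mean } 1 \text{ and } \mu(1)<1,\\
\text{the support of } \mu \text{ generates the group } \bbZ,\\
\mu \text{ lies in the domain of attraction of a } \gamma\text{-stable law.}
\end{array}\right.
\]
(The condition $\mu(1)<1$ is implicit in \cite{DKLT}, where the variance is moreover assumed to be
finite if $\gamma=2$.) There is then a nondecreasing sequence $(a_n)$, regularly varying with index
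$(\gamma-1)/\gamma$, such that for independent variables $\xi_i$ with law $\mu$,
\begin{equation}\label{stable}
\frac{a_n}{n}\,(\xi_1+\cdots+\xi_n-n)\xrightarrow[n\to\infty]{\text{(law)}}X,
\qquad\text{where } \bE[e^{-\lambda X}]=e^{\lambda^\gamma},\quad\lambda\ge0 .
\end{equation}
For large $n$, let $\tau_n$ be a Galton--Watson tree with offspring distribution $\mu$ conditioned to
have $n$ vertices, and list these as $u_0,\ldots,u_{n-1}$ in depth-first order. Given $\tau_n$, the
BRW $(Y_v)_{v\in\tau_n}$ starts from $Y_{u_0}=\varnothing$, and each other vertex obtains its position
by an independent jump from the position of its parent. The range is $\cR_n=\{Y_v;\,v\in\tau_n\}$.

\begin{theorem}[Theorem 1.1 of \cite{DKLT}]\label{main1}
Assume $(\mathbf H)$. There is a constant $c_{\mu,\bgg}\in(0,1]$, depending only on $\mu$ and $\bgg$,
such that
\[
\frac1n\max_{1\le k\le n}\Big|\#\{Y_{u_l};\,0\le l<k\}-c_{\mu,\bgg}\,k\Big|
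\xrightarrow[n\to\infty]{}0\qquad\text{in probability.}
\]
In particular, $\#\cR_n/n\to c_{\mu,\bgg}$ in probability.
\end{theorem}

We next describe the limiting spaces. Let $H$ be the normalised excursion of the $\gamma$-stable
height process \cite{Du03}. It is continuous on $[0,1]$, positive on $(0,1)$ and zero at both ends.
The $\gamma$-stable L\'evy tree $T_H$ is the quotient of $[0,1]$ by the pseudo-metric
\[
d_H(s,s')=H_s+H_{s'}-2\min_{[s\wedge s',\,s\vee s']}H .
\]
It is a compact real tree. We write $p_H$ for the projection, $r_H=p_H(0)$ for the root, $\mu_H$ for
the image of Lebesgue measure, and $\geo\sigma{\sigma'}$ for the geodesic between two points. Given
$H$, let $(W_\sigma)_{\sigma\in T_H}$ be the continuous centred Gaussian process with $W_{r_H}=0$ and
$\bE[(W_\sigma-W_{\sigma'})^2\,|\,H]=d_H(\sigma,\sigma')$; see \cite[Section 6]{DuLG}. Set
\[
M(\sigma,\sigma')=\min_{\geo\sigma{\sigma'}}|W|
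\qquad\text{and}\qquad
d_{H,W}(\sigma,\sigma')=|W_\sigma|+|W_{\sigma'}|-2M(\sigma,\sigma').
\]
Of the two numbers $M(\sigma,\sigma')$ and $M(\sigma',\sigma'')$, the smaller is at most
$M(\sigma,\sigma'')$ and the larger is at most $|W_{\sigma'}|$. Hence $d_{H,W}$ is a pseudo-metric,
and it is continuous because $W$ is uniformly continuous. The compact quotient $T_{H,W}$ is the
\emph{reflected Brownian cactus with $\gamma$-stable branching mechanism}. Its root $r_{H,W}$ and its
measure $\mu_{H,W}$ are the images of $r_H$ and $\mu_H$.

Let $\bbM$ be the space of pointed measured compact metric spaces, up to isometry, with the
Gromov--Hausdorff--Prokhorov distance \cite{ADH}. This distance is the infimum, over isometric
embeddings of two spaces into a third, of the sum of their Hausdorff distance, the distance between
their roots and the Prokhorov distance between their measures.

\begin{theorem}[Theorem 1.2 of \cite{DKLT}]\label{main2}
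Assume $(\mathbf H)$. Set $\mathtt m=\sum_{v\in\tau_n}\delta_v$,
$\mocc=\sum_{v\in\tau_n}\delta_{Y_v}$ and $\mcount=\sum_{x\in\cR_n}\delta_x$. As $n\to\infty$, the
following convergences in law hold jointly in $\bbM$:
\begin{align*}
\big(\tau_n,\tfrac1{a_n}\dgr,u_0,\tfrac1n\mathtt m\big)
&\longrightarrow(T_H,d_H,r_H,\mu_H),\\
\big(\cR_n,\tfrac1{\sqrt{a_n}}\dgr,\varnothing,\tfrac1n\mocc\big)
&\longrightarrow(T_{H,W},d_{H,W},r_{H,W},\mu_{H,W}),\\
\big(\cR_n,\tfrac1{\sqrt{a_n}}\dgr,\varnothing,\tfrac1n\mcount\big)
&\longrightarrow(T_{H,W},d_{H,W},r_{H,W},c_{\mu,\bgg}\,\mu_{H,W}).
\end{align*}
Moreover, the Prokhorov distance between $\frac{c_{\mu,\bgg}}n\mocc$ and $\frac1n\mcount$ in
$(\cR_n,\frac1{\sqrt{a_n}}\dgr)$ tends to $0$ in probability.
\end{theorem}

Apart from textbook facts, the only input of our proof is C.~Marzouk's invariance principle for
real-valued BRWs \cite{Mar}, on which \cite{DKLT} also relies. The proof is shortened in three ways.

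First, we let a lamplighter write the words $Y_v$. In the absence of reflection, whether two
individuals occupy the same site can then be read on the path that joins them. On the tree coded by a
two-sided random walk, this defines a stationary equivalence relation on $\bbZ$, which is a function
of an i.i.d.\ sequence. So there is no invariance in law to prove, and no need for a topology on
infinite labelled trees or for the subadditive ergodic theorem. The same construction couples the
reflected and unreflected walks. Second, $c_{\mu,\bgg}$ is positive simply because $\bgg^{-k}$ decays
faster than any power of $k$. This replaces the estimates of \cite{DKLT} on Green functions,
birth-and-death chains and generating functions. Third, we compare the geodesics of $\tau_n$ and $T_H$
directly, and we obtain all three measures from measures on $[0,1]$. This avoids path-valued snakes,
contour interpolation and tightness criteria for random metrics.

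Several ideas come from earlier work. From \cite[Sections 3.2 and 3.3]{DKLT} we keep two: the length
$|Y_u\wedge Y_v|$ is a minimum of heights up to a geometric error, and the reflection is handled by
discarding the individuals at logarithmic height. The use of an invariant infinite tree, followed by
absolute continuity, is the strategy of \cite{LGLi} and \cite{DKLT}; see also Q.~Zhu \cite{Zhu} and
T.~Bai and Y.~Wan \cite{BaWa}. That tree goes back to D.~Aldous \cite{Ald}, and its description
through the records of a two-sided walk is studied by F.~Baccelli and B.~Roy Choudhury \cite{BaRC}.
Proposition \ref{ergodic} is the Kesten--Spitzer--Whitman argument. The link between lamplighters and
walks on trees is classical; see W.~Woess \cite{Woe}.

\subsection*{Organization of the paper}

Section \ref{sectrees} builds the infinite tree and states the results that we quote. The lamplighter
construction is given in Section \ref{secdef}, and Section \ref{secmetric} draws from it the distance
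estimate and the coupling. Sections \ref{sectrans} and \ref{secstat} deal with the stationary model,
and Section \ref{secpf1} completes the proof of Theorem \ref{main1}. Section \ref{seclimit} contains
the proof of Theorem \ref{main2}. We assume $(\mathbf H)$ throughout.

\section{Trees coded by a two-sided random walk.}\label{sectrees}

\paragraph*{Notation.} In a family tree, $\pa v$ is the parent of $v$, $u\wedge v$ is the last common
ancestor of $u$ and $v$, and $\geo uv$ is the path between them. A vertex counts among its own
ancestors. If the tree has a root, $|v|$ is the distance from $v$ to it. For integers $i<j$, we write
$[i,j)=\{i,\ldots,j-1\}$.

\paragraph*{A tree with an infinite line of ancestors.} Let $(\xi_i)_{i\in\bbZ}$ be independent with
law $\mu$. Define $(L_i)_{i\in\bbZ}$ by $L_0=0$ and $L_{i+1}-L_i=\xi_i-1$. This walk is centred and
not constant, so it is a.s.\ unbounded below in both directions of time. We declare the parent of
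$j\in\bbZ$ to be
\[
\pa j=\max\{i<j:\ L_i\le L_j\}.
\]
By iteration,
\begin{equation}\label{ancestor}
i\text{ is an ancestor of }j\quad\Longleftrightarrow\quad i\le j\ \text{ and }\
L_i=\min_{i\le k\le j}L_k .
\end{equation}
Any two integers therefore have a common ancestor, and we obtain a tree $\tau_\infty$ with vertex set
$\bbZ$. The construction commutes with the shift of the sequence $(\xi_i)$.

Call an interval $I=[i,j)$ \emph{connected} if $L_k\ge L_i$ for all $k\in I$. Then $I$ contains the
parent of each of its elements other than $i$. So it is a subtree rooted at $i$, and this subtree is
determined by $(\xi_k)_{k\in I}$.

\paragraph*{Finite trees.} Let $A_n=\{L_0,\ldots,L_{n-1}\ge0,\ L_n=-1\}$. We use three standard facts.

\begin{itemize}
\item[(F1)] \emph{\L{}ukasiewicz coding} \cite[Section 1]{LG}. Under $\bP(\,\cdot\,|A_n)$, the subtree
$[0,n)$ has the law of $\tau_n$, the integer $k$ playing the role of $u_k$.

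\item[(F2)] \emph{Cycle lemma} \cite[Section 6.1]{Pit}. If $L_n=-1$, there is exactly one $r\in[0,n)$
for which $(\xi_r,\ldots,\xi_{n-1},\xi_0,\ldots,\xi_{r-1})$ satisfies the condition defining $A_n$. In
particular, $\bP(A_n)=\frac1n\bP(L_n=-1)$.

\item[(F3)] \emph{Moments and local limit theorem} \cite[Sections 2.6 and 4.2]{IbLi}. We have
$\bE[\xi_0^\beta]<\infty$ for $0<\beta<\gamma$. Moreover,
$\sup_{x\in\bbZ}|\frac n{a_n}\bP(L_n=x)-f(\frac{a_n}nx)|\to0$, where the density $f$ of the variable
$X$ in \eqref{stable} is bounded, continuous and positive at $0$. Hence, for some constant $C$ and all
large $n$,
\[
\sup_{x\in\bbZ}\bP(L_n=x)\le\frac{Ca_n}n
\qquad\text{and}\qquad
\frac{a_n}{Cn^2}\le\bP(A_n)\le\frac{Ca_n}{n^2}.
\]
\end{itemize}

\paragraph*{Descendants of the ancestors of $0$.} A sequence $(z_k)$ has \emph{polynomial growth} if
$z_k=O(k^A)$ for some $A<\infty$. This property is preserved by composition. Note also that
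\begin{equation}\label{poly}
\begin{array}{c}
\text{a random walk with i.i.d.\ nonnegative steps that have a finite moment}\\
\text{of some order }\beta\in(0,1]\text{ a.s.\ has polynomial growth.}
\end{array}
\end{equation}
Indeed $(x_1+\cdots+x_k)^\beta\le x_1^\beta+\cdots+x_k^\beta$, and the strong law of large numbers
applies to the right-hand side.

\begin{lemma}\label{growth}
Let $0=v_0>v_1>v_2>\cdots$ be the ancestors of $0$ in $\tau_\infty$, and set
$N(l)=\min\{j>0:L_j<L_{v_l}\}$. No integer $j\ge N(l)$ descends from $v_l$, and $N$ a.s.\ has
polynomial growth.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{ancestor}. Set $\kappa(k)=\min\{j\ge0:L_j=-k\}$ and
$\Lambda(l)=-L_{v_l}$. The only negative step of $L$ is $-1$, so $N(l)=\kappa(1+\Lambda(l))$. It is
enough to check that \eqref{poly} applies to $\kappa$ and to $\Lambda$.

The steps of $\kappa$ are i.i.d.\ by the strong Markov property. By (F3),
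$\bP(\kappa(1)=n)=\bP(A_n)=O(n^{-4/3})$, so they have a finite moment of order $1/4$.

The $\Lambda(l)$ are the weak ascending ladder heights of the random walk $(-L_{-k})_{k\ge0}$, so the
steps of $\Lambda$ are i.i.d.\ too. By shift invariance, for $k\ge0$,
\[
\bP(\Lambda(1)=k)=\sum_{j\ge1}\bP\big(\pa0=-j,\ L_0-L_{-j}=k\big)
=\sum_{j\ge1}\bP\big(L_1,\ldots,L_{j-1}>k,\ L_j=k\big).
\]
The events in the last sum are disjoint. Their union is a.s.\ $\{L_1\ge k\}=\{\xi_0>k\}$, because $L$
is unbounded below and skips no value on its way down. Thus
$\bE[\Lambda(1)^\beta]=\sum_kk^\beta\,\bP(\xi_0>k)\le\bE[\xi_0^{1+\beta}]$, which is finite for
$0<\beta<\gamma-1$.
\end{proof}

\paragraph*{Real-valued discrete snakes.} The next theorem concerns walks on $\bbZ$ only. It extends
a result of S.~Janson and J-F.~Marckert \cite{JaMa}, and the convergence of its first coordinate is
due to T.~Duquesne \cite{Du03}.

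\begin{theorem}[special case of Theorem 1 of \cite{Mar}]\label{snake}
Given $\tau_n$, let $(S_v)_{v\in\tau_n}$ start from $0$ and have independent uniform increments in
$\{-1,1\}$ along the edges. The piecewise linear function on $[0,1]$ that takes the value
$(|u_k|/a_n,\,S_{u_k}/\sqrt{a_n})$ at $k/(n-1)$ converges in law, for the uniform norm, to
$(H_s,W_{p_H(s)})_{s\in[0,1]}$.
\end{theorem}

Given $\tau_n$, the families $(|Y_v|)$ and $(|S_v|)$ have the same law, since both move as the simple
random walk reflected at $0$. Define $p_n:[0,1]\to\tau_n$ by $p_n(s)=u_{\lfloor ns\rfloor\wedge(n-1)}$.
By Skorokhod's representation theorem, we can realise $(H,W)$ and the pairs $(\tau_n,Y)$, for all
large $n$, on one probability space in such a way that a.s.
\begin{equation}\label{sko}
\sup_{s\in[0,1]}\Big|\frac{|p_n(s)|}{a_n}-H_s\Big|\longrightarrow0
\qquad\text{and}\qquad
\rho_n:=\sup_{s\in[0,1]}\Big|\frac{|Y_{p_n(s)}|}{\sqrt{a_n}}-|W_{p_H(s)}|\Big|\longrightarrow0 .
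\end{equation}
(One first represents the coding functions. The pair $(\tau_n,Y)$, which takes finitely many values,
is then sampled from its conditional law given these functions.) From now on we set
\[
\ell_n=\lceil3\log_\bgg n\rceil\qquad\text{and}\qquad Z_n=\#\{v\in\tau_n:\ |Y_v|\le\ell_n\}.
\]
Given $H$, the variable $W_{p_H(s)}$ is Gaussian with variance $H_s$. By Fubini's theorem it is a.s.\
nonzero for almost every $s$. Since $\ell_n/\sqrt{a_n}\to0$, \eqref{sko} and dominated convergence give
\begin{equation}\label{low}
\frac{Z_n}n=\int_0^1\un_{\{|Y_{p_n(s)}|\le\ell_n\}}\,ds\longrightarrow0\qquad\text{in probability.}
\end{equation}
This conclusion involves only the law of $(\tau_n,Y)$, so it holds for every realisation.

\section{Branching random walks written by a lamplighter.}

\subsection{Definitions.}\label{secdef}

Let $t$ be a finite rooted ordered tree, or the tree $\tau_\infty$. Each vertex $v$ receives a uniform
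\emph{sign} $e_v\in\{-1,1\}$ and a uniform \emph{letter} $U_v\in\bbZ/\bgg\bbZ$, all independent given
$t$. If $v$ has a parent, we regard $e_v$ and $U_v$ as carried by the edge $\{\pa v,v\}$.

A \emph{profile} is a map $g:t\to\bbZ$ that changes by $\pm1$ along each edge. The \emph{level} of an
edge is the larger of the values of $g$ at its ends. One may picture a lamp at each level, with states
in $\bbZ/\bgg\bbZ$: each edge adds its letter to the lamp of its level, and an individual $v$ sees
only the lamps of levels at most $g_v$.

\begin{definition}\label{defsim}
Let $g$ be a profile and $k\in\bbZ$. If $w$ is an ancestor of $v$, let $\lambda^g_k(w,v)$ be the sum
of the letters of the edges of $\geo wv$ that have level $k$. For $u,v\in t$, set
\[
\Delta^g_k(u,v)=\lambda^g_k(w,v)-\lambda^g_k(w,u),
\]
where $w$ is any common ancestor of $u$ and $v$; the choice of $w$ does not matter. We write
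$u\sim_gv$ if $g_u=g_v$ and $\Delta^g_k(u,v)=0$ for all $k\le g_u$.
\end{definition}

Since $\Delta^g_k(u,v)+\Delta^g_k(v,v')=\Delta^g_k(u,v')$, this is an equivalence relation. The choice
$w=u\wedge v$ shows that
\begin{equation}\label{local}
\begin{array}{c}
\text{whether }u\sim_gv\text{ depends only on the path }\geo uv\text{ with its parent relation,}\\
\text{and on the letters and the increments of }g\text{ along this path.}
\end{array}
\end{equation}
We use two profiles, built from the same signs. The \emph{free} profile $h$ and, for finite $t$, the
\emph{reflected} profile $h^+$ vanish at the root (at the vertex $0$ if $t=\tau_\infty$) and satisfy
\[
h_v=h_{\pa v}+e_v,\qquad h^+_v=\big|h^+_{\pa v}+e_v\big| .
\]
For a finite set $A\subset t$, we denote by $R(A)$ the number of classes of $\sim_h$ that meet $A$.

\begin{lemma}\label{construction}
Let $t=\tau_n$. The words
$Y_v=\big(\lambda^{h^+}_k(u_0,v)\big)_{1\le k\le h^+_v}$, $v\in\tau_n$, have the law of the BRW of the
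introduction. They satisfy $|Y_v|=h^+_v$, and $Y_u=Y_v$ if and only if $u\sim_{h^+}v$.
\end{lemma}

\begin{proof}
Reveal the signs and letters in depth-first order. Passing from $\pa v$ to $v$ changes only the lamp
at the level of this edge. If $h^+$ decreases, $Y_v$ is therefore $Y_{\pa v}$ without its last letter.
If $h^+$ increases, $Y_v$ is $Y_{\pa v}$ followed by the letter $U_v+x$, where $x$ is already known.
This letter is uniform, and independent of $e_v$ and of the past. Finally, $h^+$ increases with
probability $1/2$ if $Y_{\pa v}\ne\varnothing$, and with probability $1$ otherwise. The last two claims
follow from the definitions, as all levels of $h^+$ are at least $1$.
\end{proof}

We use this version of $Y$ until the end of Section \ref{secpf1}.

\subsection{Distances in the range and removal of the reflection.}\label{secmetric}

For a profile $g$, set $m_g(u,v)=\min_{\geo uv}g$. All our estimates on the letters come from the
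following computation.

\begin{lemma}\label{key}
Fix $t$, a profile $g$, vertices $u,v$ and an integer $j\le\min(g_u,g_v)$. Put $m=m_g(u,v)$. Then
$\Delta^g_k(u,v)=0$ for all $k\le m$, and if $j\ge m$,
\[
\bP\big(\Delta^g_k(u,v)=0\text{ for all }k\le j\big)=\bgg^{-(j-m)} .
\]
\end{lemma}

\begin{proof}
The variable $\Delta^g_k(u,v)$ is a sum, with coefficients $\pm1$, of the letters of the edges of
$\geo uv$ of level $k$. There is no such edge if $k\le m$, and there is at least one if $m<k\le j$.
Distinct levels involve distinct letters. So the variables $\Delta^g_k(u,v)$, $m<k\le j$, are
independent and uniform.
\end{proof}

The lemma applies to $h$ and $h^+$ once we condition on the tree and the signs.

\begin{proposition}\label{compare}
With probability at least $1-2/n$, the following holds for all $u,v\in\tau_n$ and all $A\subset\tau_n$:
\begin{gather}
0\le|Y_u|+|Y_v|-2\min_{\geo uv}|Y|-\dgr(Y_u,Y_v)\le2\ell_n,\label{distance}\\
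\big|\#\{Y_w;\,w\in A\}-R(A)\big|\le Z_n .\label{coupling}
\end{gather}
\end{proposition}

\begin{proof}
Apply Lemma \ref{key} to both profiles and to all pairs $(u,v)$, with $j=m_g(u,v)+\ell_n$ whenever
this is at most $\min(g_u,g_v)$. Outside an event of probability at most $2n^2\bgg^{-\ell_n}\le2/n$,
each such pair has $\Delta^g_k(u,v)\ne0$ for some $k\le j$. We work outside this event.

For $g=h^+$, the variable $\Delta^g_k(u,v)$ is the difference of the $k$-th letters of $Y_v$ and $Y_u$
when both exist, and it vanishes for $k\le0$. Hence $0\le|Y_u\wedge Y_v|-m_{h^+}(u,v)<\ell_n$, which
gives \eqref{distance}.

Now let $h^+_u>\ell_n$, and suppose that $u\sim_gv$ for one of the two profiles $g$. Then
$m_g(u,v)>g_u-\ell_n$. We claim that $h^+$ has no zero on $\geo uv$. Otherwise, follow the path from
$u$, and let $w$ be the vertex just before the first zero. The two profiles have the same increment
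along any edge at both ends of which $h^+$ is positive. So $g_w-g_u=1-h^+_u\le-\ell_n$, a
contradiction. It follows that $h$ and $h^+$ have the same increments along all of $\geo uv$, and by
\eqref{local}, $u\sim_gv$ holds for both profiles.

The relations $u\sim_hv$ and $Y_u=Y_v$ therefore agree on $A'=\{w\in A:h^+_w>\ell_n\}$, so that
$R(A')=\#\{Y_w;\,w\in A'\}$. Replacing $A'$ by $A$ increases each side by an amount between $0$ and
$Z_n$. This proves \eqref{coupling}.
\end{proof}

\subsection{A transience estimate.}\label{sectrans}

We now take $t=\tau_\infty$. The triples $\omega_i=(\xi_i,e_i,U_i)$, $i\in\bbZ$, are i.i.d. With the
convention $\inf\emptyset=\infty$, set
\[
D_i=\inf\{k\ge1:\ i+k\sim_hi\}\qquad\text{and}\qquad c_{\mu,\bgg}=\bP(D_0=\infty).
\]
By \eqref{local}, the relation $\sim_h$ does not depend on where $h$ was chosen to vanish. Thus $D_i$
is a fixed function of the shifted sequence $(\omega_{i+k})_{k\in\bbZ}$, and $(D_i)$ is stationary and
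ergodic.

\begin{proposition}\label{positive}
We have $c_{\mu,\bgg}>0$.
\end{proposition}

\begin{proof}
Recall $v_l$ and $N$ from Lemma \ref{growth}. The sequence $(h_{v_l})_{l\ge0}$ is a simple random
walk. Let $\theta(k)$ be its hitting time of $-k$. The steps of $\theta$ are i.i.d.\ and
$\bP(\theta(1)>l)=O(l^{-1/2})$. By \eqref{poly} and Lemma \ref{growth}, the nondecreasing sequence
$J_k=N(\theta(k))$ a.s.\ has polynomial growth.

If $j\ge J_k$, then $j$ does not descend from $v_{\theta(k)}$. The path $\geo0j$ must then pass through
$v_{\theta(k)}$, so $m_h(0,j)\le-k$. Lemma \ref{key} gives $\bP(j\sim_h0\,|\,L,h)\le\bgg^{-k}$.
Consequently,
\[
\bE\big[\#\{j\ge0:\ j\sim_h0\}\,\big|\,L,h\big]\le J_0+\sum_{k\ge0}J_{k+1}\,\bgg^{-k}<\infty
\qquad\text{a.s.}
\]
So the class of $0$ a.s.\ has a largest element $j\ge0$, and for this element $D_j=\infty$. The
countably many events $\{D_j=\infty\}$ all have probability $c_{\mu,\bgg}$, which therefore cannot be
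zero.
\end{proof}

\subsection{The stationary law of large numbers.}\label{secstat}

\begin{proposition}\label{ergodic}
Almost surely, $\frac1n\max_I|R(I)-c_{\mu,\bgg}\,\#I|\to0$, where $I$ ranges over the intervals
contained in $[0,n)$.
\end{proposition}

\begin{proof}
Count each class that meets $I$ by its last element in $I$. For every $K\ge1$, this gives
\[
\sum_{i\in I}\un_{\{D_i=\infty\}}\le R(I)\le K+\sum_{i\in I}\un_{\{D_i>K\}} .
\]
If $z_k/k\to z$, then $\max_{k\le n}|z_k-zk|=o(n)$. Hence, by Birkhoff's theorem, the two sums are
a.s.\ equal to $c_{\mu,\bgg}\#I+o(n)$ and $\bP(D_0>K)\#I+o(n)$, uniformly over the intervals
$I\subset[0,n)$. It remains to note that $\bP(D_0>K)\to c_{\mu,\bgg}$ as $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}.}\label{secpf1}

Fix $\epp\in(0,1/4)$ and set $q=\lceil\epp n\rceil$. Call an interval $I$ \emph{bad} if it is connected
and $|R(I)-c_{\mu,\bgg}\#I|>\epp n$. A connected interval contains the path between any two of its
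points. By \eqref{local}, whether $I$ is bad thus depends only on the finite sequence
$(\omega_i)_{i\in I}$, and not on the location of $I$. Define
\[
B_n=\big\{[0,n-q)\text{ contains a bad interval}\big\},\qquad
A'_n=A_n\cap\big\{[0,k)\text{ is bad for some }k\le n-2q\big\}.
\]
Proposition \ref{ergodic} shows that $\bP(B_n)\to0$.

For $r\in[0,q)$, consider the event that the rotated sequence
$(\omega_r,\ldots,\omega_{n-1},\omega_0,\ldots,\omega_{r-1})$ satisfies the condition defining $A'_n$.
These $q$ events have probability $\bP(A'_n)$, and they are disjoint by (F2). On each of them,
$L_n=-1$ and some interval $[r,r+k)\subset[0,n-q)$ is bad. Since $L_n-L_{n-q}$ is independent of
$(\omega_i)_{0\le i<n-q}$, we get
\[
q\,\bP(A'_n)\le\bP\big(B_n\cap\{L_n=-1\}\big)\le\bP(B_n)\,\sup_{x\in\bbZ}\bP(L_q=x).
\]
By (F3) and the inequality $a_q\le a_n$, for large $n$,
\[
\bP(A'_n\,|\,A_n)\le\bP(B_n)\,\frac{Ca_q}{q^2}\,\frac{Cn^2}{a_n}
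\le\frac{C^2}{\epp^2}\,\bP(B_n)\longrightarrow0 .
\]
On $A_n$, every interval $[0,k)$ with $k\le n$ is connected. The increments of
$k\mapsto R([0,k))-c_{\mu,\bgg}k$ are at most $1$ in absolute value. So on $A_n\setminus A'_n$,
\[
\max_{1\le k\le n}\big|R([0,k))-c_{\mu,\bgg}\,k\big|\le\epp n+2q\le3\epp n+2 .
\]
Conditioning on $A_n$ does not affect the signs and the letters. As $\epp$ is arbitrary, (F1) and
\eqref{local} show that in $\tau_n$,
\[
\frac1n\max_{1\le k\le n}\big|R(\{u_0,\ldots,u_{k-1}\})-c_{\mu,\bgg}\,k\big|\longrightarrow0
\qquad\text{in probability.}
\]
By \eqref{coupling} and \eqref{low}, we may replace $R(\{u_0,\ldots,u_{k-1}\})$ with
$\#\{Y_{u_l};\,0\le l<k\}$. Together with Proposition \ref{positive}, this proves the theorem. \qed

\section{Convergence to the reflected Brownian cactus.}\label{seclimit}

\subsection{Metric spaces parametrised by an interval.}

The next lemma is the usual gluing of two spaces along a correspondence \cite[Section 7.3]{BBI}. It is
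also used in \cite[Section 4.1]{DKLT}, with Lebesgue measure on the interval. Letting this measure
vary will take care of $\mcount$. We write $f_*\nu$ for the image of a measure $\nu$ under a map $f$.

\begin{lemma}\label{GHP}
Let $(E_n,d_n)$ and $(E,d)$ be compact metric spaces. Let $f_n:[0,1]\to E_n$ be measurable surjections
and $f:[0,1]\to E$ a continuous surjection, such that
\[
d_n\big(f_n(s),f_n(s')\big)\longrightarrow d\big(f(s),f(s')\big)\qquad\text{uniformly in }s,s' .
\]
If the finite measures $\nu_n$ converge weakly to $\nu$ on $[0,1]$, then
\[
\big(E_n,d_n,f_n(0),(f_n)_*\nu_n\big)\longrightarrow\big(E,d,f(0),f_*\nu\big)\qquad\text{in }\bbM .
\]
If $\nu'_n$ also converges weakly to $\nu$, the Prokhorov distance in $E_n$ between $(f_n)_*\nu_n$ and
$(f_n)_*\nu'_n$ tends to $0$.
\end{lemma}

\begin{proof}
Choose positive numbers $\epp_n\to0$ that bound the error in the uniform convergence. Extend $d_n$ and
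$d$ to a metric on the disjoint union of $E_n$ and $E$, by giving $x\in E_n$ and $y\in E$ the distance
\[
\epp_n+\inf_{s\in[0,1]}\big\{d_n(x,f_n(s))+d(f(s),y)\big\}.
\]
The triangle inequality follows from the choice of $\epp_n$. For every $s$, the points $f_n(s)$ and
$f(s)$ are at distance $\epp_n$. Thus $\epp_n$ bounds the Hausdorff distance between $E_n$ and $E$, the
distance between the roots, and the Prokhorov distance between $(f_n)_*\nu_n$ and $f_*\nu_n$. Since
$f$ is continuous, $f_*\nu_n\to f_*\nu$ weakly, and hence for the Prokhorov distance. This proves the
first claim. For the second, apply the same argument to $\nu'_n$ and use the triangle inequality. The
Prokhorov distance between two measures on $E_n$ is the same in $E_n$ as in the union.
\end{proof}

\subsection{Proof of Theorem \ref{main2}.}

We work on the probability space of \eqref{sko}, and we show that all the convergences hold there in
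probability.

\smallskip
\noindent\emph{Step 1: distances in $\tau_n$.} Let $i\le j$. The vertices $u_i,\ldots,u_j$ all descend
from $u_i\wedge u_j$, and one of them is $u_i\wedge u_j$ or a child of it. So
$\min_{i\le k\le j}|u_k|$ differs from $|u_i\wedge u_j|$ by at most $1$. By \eqref{sko}, a.s.
\begin{equation}\label{treedist}
\eta_n:=\sup_{s,s'\in[0,1]}\Big|\tfrac1{a_n}\dgr\big(p_n(s),p_n(s')\big)-d_H(s,s')\Big|
\longrightarrow0 .
\end{equation}

\smallskip
\noindent\emph{Step 2: distances in $\cR_n$.} Fix $s,s'$, and set
$\Gamma_n=\geo{p_n(s)}{p_n(s')}$ and $\Gamma=\geo{p_H(s)}{p_H(s')}$. In a discrete or real tree, the
distance from $z$ to $\geo xy$ equals $\frac12(d(x,z)+d(z,y)-d(x,y))$. Hence, for all $r\in[0,1]$,
\[
\Big|\tfrac1{a_n}\dgr\big(p_n(r),\Gamma_n\big)-d_H\big(p_H(r),\Gamma\big)\Big|\le2\eta_n .
\]
If $p_n(r)\in\Gamma_n$, there is thus $\sigma\in\Gamma$ with $d_H(p_H(r),\sigma)\le2\eta_n$.
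Conversely, if $\sigma=p_H(r')\in\Gamma$, there is $p_n(r)\in\Gamma_n$ within distance $2\eta_na_n$ of
$p_n(r')$, and then $d_H(p_H(r),\sigma)\le3\eta_n$. In both cases,
\[
\Big|\tfrac1{\sqrt{a_n}}|Y_{p_n(r)}|-|W_\sigma|\Big|\le\rho_n+\mathrm{osc}(3\eta_n),
\]
where $\mathrm{osc}$ is the modulus of continuity of $W$ on $T_H$ and $\rho_n$ is defined in
\eqref{sko}. So $a_n^{-1/2}\min_{\Gamma_n}|Y|$ and $\min_\Gamma|W|$ differ by at most
$\rho_n+\mathrm{osc}(3\eta_n)$. This bound does not depend on $s,s'$, and it tends to $0$ a.s. The
estimate \eqref{distance} involves only $(\tau_n,Y)$, so it holds here with probability at least
$1-2/n$. Since $\ell_n/\sqrt{a_n}\to0$, we obtain
\begin{equation}\label{rangedist}
\sup_{s,s'\in[0,1]}\Big|\tfrac1{\sqrt{a_n}}\dgr\big(Y_{p_n(s)},Y_{p_n(s')}\big)
-d_{H,W}\big(p_H(s),p_H(s')\big)\Big|\longrightarrow0\qquad\text{in probability.}
\end{equation}

\smallskip
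\noindent\emph{Step 3: the measures.} The images of Lebesgue measure $\mathrm{Leb}$ under $p_n$ and
under $s\mapsto Y_{p_n(s)}$ are $\frac1n\mathtt m$ and $\frac1n\mocc$. Under the latter map,
$\frac1n\mcount$ is the image of
\[
\nu_n=\frac1n\sum_{0\le k<n}\un_{\{Y_{u_k}\ne Y_{u_l}\text{ for all }l<k\}}\,\delta_{k/n}.
\]
Theorem \ref{main1} says that
\begin{equation}\label{times}
\sup_{s\in[0,1]}\big|\nu_n([0,s])-c_{\mu,\bgg}\,s\big|\longrightarrow0\qquad\text{in probability.}
\end{equation}

Every subsequence has a further subsequence along which \eqref{treedist}, \eqref{rangedist} and
\eqref{times} hold a.s. Along it, $\nu_n\to c_{\mu,\bgg}\mathrm{Leb}$ weakly, and we apply Lemma
\ref{GHP}. With $f_n=p_n$, $f=p_H$ and the measure $\mathrm{Leb}$, it gives the first convergence of
the theorem. Next take $f_n(s)=Y_{p_n(s)}$, and let $f(s)$ be the image of $p_H(s)$ in $T_{H,W}$. The
measures $\mathrm{Leb}$ and $\nu_n$ give the second and third convergences. The last claim of the
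lemma, with $\nu'_n=c_{\mu,\bgg}\mathrm{Leb}$, gives the statement on the Prokhorov distance. All four
limits therefore hold in probability on a single probability space, and hence jointly in law. \qed

{\small
\begin{thebibliography}{99}

\bibitem{ADH} R.~Abraham, J-F.~Delmas and P.~Hoscheit. A note on the Gromov--Hausdorff--Prokhorov
distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.} 18 (2013), no.~14.

\bibitem{AiRa} E.~A\"id\'ekon and L.~de Raph\'elis. Scaling limit of the recurrent biased random walk
on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 169 (2017), 643--666.

\bibitem{Ald} D.~Aldous. Asymptotic fringe distributions for general families of random trees.
\emph{Ann. Appl. Probab.} 1 (1991), 228--266.

\bibitem{BaRC} F.~Baccelli and B.~Roy Choudhury. Genealogies of records of stochastic processes with
stationary increments as unimodular trees. arXiv:2403.05657.

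\bibitem{BaWa} T.~Bai and Y.~Wan. Capacity of the range of tree-indexed random walk. arXiv:2004.06018.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov. \emph{A Course in Metric Geometry}. American
Mathematical Society, 2001.

\bibitem{CLGM} N.~Curien, J-F.~Le Gall and G.~Miermont. The Brownian cactus I. Scaling limits of
discrete cactuses. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 340--373.

\bibitem{Du03} T.~Duquesne. A limit theorem for the contour process of conditioned Galton--Watson
trees. \emph{Ann. Probab.} 31 (2003), 996--1027.

\bibitem{Du05} T.~Duquesne. Continuum tree limit for the range of random walks on regular trees.
\emph{Ann. Probab.} 33 (2005), 2212--2254.

\bibitem{DuKh} T.~Duquesne and R.~Khanfir. Scaling limit of the range of tree-valued branching random
walks in random environment. arXiv:2605.02430.

\bibitem{DKLT} T.~Duquesne, R.~Khanfir, S.~Lin and N.~Torri. Scaling limits of tree-valued branching
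random walks. \emph{Electron. J. Probab.} 27 (2022), doi:10.1214/22-EJP741. arXiv:2104.07314.

\bibitem{DuLG} T.~Duquesne and J-F.~Le Gall. Probabilistic and fractal aspects of L\'evy trees.
\emph{Probab. Theory Related Fields} 131 (2005), 553--603.

\bibitem{DuRe} T.~Duquesne and F.~Rebei. Scaling limits of critical branching random walks and their
snakes. arXiv:2609.26600.

\bibitem{IbLi} I.~A.~Ibragimov and Yu.~V.~Linnik. \emph{Independent and Stationary Sequences of Random
Variables}. Wolters-Noordhoff, 1971.

\bibitem{JaMa} S.~Janson and J-F.~Marckert. Convergence of discrete snakes.
\emph{J. Theoret. Probab.} 18 (2005).

\bibitem{LG} J-F.~Le Gall. Random trees and applications. \emph{Probab. Surv.} 2 (2005), 245--311.

\bibitem{LGLi} J-F.~Le Gall and S.~Lin. The range of tree-indexed random walk.
\emph{J. Inst. Math. Jussieu} 15 (2016), 271--317.

\bibitem{Mar} C.~Marzouk. Scaling limits of discrete snakes with stable branching.
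\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 502--523. arXiv:1802.08137.

\bibitem{Pit} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Mathematics 1875,
Springer, 2006.

\bibitem{Spi} F.~Spitzer. \emph{Principles of Random Walk}, second edition. Springer, 1976.

\bibitem{Woe} W.~Woess. Lamplighters, Diestel--Leader graphs, random walks, and harmonic functions.
\emph{Combin. Probab. Comput.} 14 (2005), 415--433.

\bibitem{Zhu} Q.~Zhu. On the critical branching random walk III: the critical dimension.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\end{thebibliography}
}

\end{document}
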